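# The exact energy threshold for chaos in the relativistic N-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a special-relativistic particle attracted by $N\ge2$ fixed Coulomb centres in the plane. Chaos was known only above the rest energy. For every configuration of centres and all sufficiently large values of the speed of light, we determine exactly which energy levels are chaotic. Above an explicit negative threshold, every level has infinite topological entropy and is analytically non-integrable. At and below the threshold, every orbit goes from collision to collision and the level is integrable. We also prove that every analytic perturbation of the relativistic Kepler problem that is not rotationally symmetric is chaotic at all sufficiently bound energies above its threshold.

## 1. Introduction

Let

$$H(q,p)=\sqrt{m^2c^4+c^2|p|^2}-V(q),\qquad V(q)=\sum_{j=1}^N\frac{\kappa_j}{|q-z_j|},\tag{1}$$

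where $N\ge 2$, $\kappa_j>0$, and the $z_j\in\mathbb R^2$ are distinct. Motion on the level $H=E$ is bounded when $E<mc^2$.

### Previous results

The Newtonian problem is integrable for $N=2$ (Euler). For $N\ge3$ it is chaotic at positive energy [Bo, KK]. At negative energy, chaos is known in perturbative situations: a distant centre [BN], a weak centre [Di], or energy close to zero [ST].

At fixed energy, (1) is equivalent to a classical system with inverse-square singularities [BDM]. A theorem of Bolotin and Kozlov [BK] therefore gives positive entropy for $E>mc^2$. In the same range, for $N=2$ and a class of perturbations, Baranzini and Canneori [BC] constructed symbolic dynamics, scattering orbits and trapped orbits.

These proofs minimise length in the Jacobi metric, which for $E<mc^2$ degenerates on the boundary of the Hill region. Bolotin and Kozlov remark that their method then gives only finitely many periodic orbits. I know of no earlier proof of chaos for (1) at a bound energy.

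Related work gives periodic orbits of perturbed relativistic Kepler problems [BDF], and obstructions to integrability for relativistic systems with homogeneous potentials [PSM].

### Results

We remove any equilibria from the energy level, so that it is an analytic 3-manifold. We call the level **chaotic** if it has a connected component with all four of the following properties. Time always means physical time in these statements.

- **(C1)** It contains compact collision-free invariant sets of arbitrarily large topological entropy.
- **(C2)** For some $T$, it contains infinitely many collision-free periodic orbits of period at most $T$.
- **(C3)** It contains bounded collision-free solutions, defined for all time, such that $\liminf|q(t)-z|=0<\limsup|q(t)-z|$ as $t\to\pm\infty$, for some centre $z$.
- **(C4)** Every real-analytic first integral on it is constant.

**Theorem 1 (exact threshold).** *Fix $m$, the $\kappa_j$ and the $z_j$, and put*

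$$E_*=-\max_i\sum_{j\ne i}\frac{\kappa_j}{|z_i-z_j|}.$$

*There is $c_0$ such that the following holds for every $c\ge c_0$.*

1. *Every level $E>E_*$ is chaotic.*
2. *On every level $E\le E_*$, each orbit is ejected from a centre, has exactly one apocentre, and falls back into that centre, all in finite time. The position of the apocentre is a non-constant analytic first integral.*

The constant $c_0$ does not depend on $E$. There are no exceptional energies, masses or configurations. By scaling, $c\ge c_0$ says that the distances between the centres are large compared with the lengths $\kappa_j/mc^2$.

Two parts of the proof hold in greater generality.

**Theorem 2 (rigidity of the relativistic Kepler problem).** *Let $V=\kappa/|q|+W(q)$, where $\kappa>0$ and $W$ is real analytic near $0$ and not rotationally symmetric. There is $e_1>0$, depending only on $\kappa$ and $W$, such that for every $c$, every level with $-W(0)<E\le mc^2-e_1$ is chaotic.*

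If $W$ is rotationally symmetric, angular momentum is conserved. So in this range integrability is equivalent to rotational symmetry. The Newtonian analogue is false, as the Stark and Euler problems show.

**Theorem 3 (arbitrary $c$).** *For the potential (1) and any $\bar c>0$, there is $e_0>0$ such that every level $E\ge mc^2-e_0$ is chaotic, for every $c\ge\bar c$.*

For coplanar centres in $\mathbb R^3$ the plane of the centres is invariant, and the proof of Theorem 1(2) works in any dimension. Hence $E_*$ is also the exact threshold for (C1)–(C3) in the spatial two- and three-centre problems. I do not treat non-coplanar centres, and for $c<c_0$ I claim only Theorems 2 and 3.

### Method

A relativistic particle with small angular momentum falls into a Coulomb centre (see [OR]). The orbits on the border of capture form the stable manifolds of two parabolic periodic orbits at collision. A nearby orbit turns arbitrarily many times around the centre in bounded time. As in Moser's treatment of the Sitnikov problem [Mo], a crossing of stable and unstable manifolds gives a horseshoe with infinitely many symbols (§§2–3). The bounded return time makes the entropy infinite.

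The main task is to find a crossing at every energy. We use complex continuation at low energies (§4), negative curvature at high energies (§5), and a shooting argument in between (§6).

## 2. Close encounters

Put $\varepsilon=1/mc^2$ and $h=\varepsilon E$. Measure momentum in units of $mc$ and replace $t$ by $ct$. The energy level and the equations become

$$|p|^2=\gamma^2-1,\quad \gamma:=h+\varepsilon V\ge1,\qquad \frac{dq}{dt}=\frac p\gamma,\quad \frac{dp}{dt}=\varepsilon\nabla V .$$

Place a centre at the origin, use polar coordinates $(r,\theta)$, and write $V=\kappa/r+W$. Set

$$\mu=\varepsilon\kappa,\qquad a=h+\varepsilon W(0),\qquad w=\varepsilon(W-W(0)),$$

$$F=r^2(\gamma^2-1)=\big(\mu+r(a+w)\big)^2-r^2 .$$

The function $F$ is analytic in $(r,\theta)$ up to $r=0$, and $F=\mu^2+2\mu ar+O(r^2)$.

Let $y=q\cdot p$ and $L=q\wedge p$. In the time $\tau$ defined by $dt=\gamma r^2d\tau$,

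$$\dot r=ry,\quad \dot\theta=L,\quad \dot y=\tfrac12rF_r,\quad \dot L=\tfrac12F_\theta,\qquad y^2+L^2=F.\tag{2}$$

In particular, along orbits,

$$d(y^2)=F_r\,dr,\qquad \frac{dy}{dt}=\frac{F_r}{2r\gamma}=a+w+rw_r-\frac1\gamma.\tag{3}$$

Assume $a>0$ until §7. Call $r_0$ *admissible* if $W$ is analytic on $r\le r_0$ and $0<k_1\le F_r\le k_2$ there, for some constants $k_1,k_2$. All small $r_0$ are admissible. Put

$$B=\{0<r\le r_0\},\quad \Sigma^{in}=\{r=r_0,\ y<0\},\quad \Sigma^{out}=\{r=r_0,\ y>0\}.$$

The last two sets are open annuli in the energy level, transverse to the flow.

In $B$ the function $y$ is strictly increasing. If it stays negative, then $r\to0$, since otherwise $\dot y$ would be bounded below by a positive constant. So an orbit entering through $\Sigma^{in}$ is of one of three types.

- *Reflected:* $y$ vanishes at a radius $r_{\min}>0$, and the orbit leaves through $\Sigma^{out}$.
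- *Plunging:* $r\to0$ and $y$ has a negative limit.
- *Critical:* $r\to0$ and $y\to0$. Then $L\to\sigma\mu$ for a sign $\sigma=\pm$.

Denote the corresponding subsets of $\Sigma^{in}$ by $\mathcal R$, $\mathcal C$ and $\Gamma^s_\sigma$. Let $\Gamma^u_\sigma\subset\Sigma^{out}$ be the image of $\Gamma^s_{-\sigma}$ under $p\mapsto-p$. Its orbits come out of the centre with limiting angular momentum $\sigma\mu$.

**Lemma 4.**

(a) *The physical duration of visits to $B$ is uniformly bounded. An orbit arc in $\{r_*\le r\le r_0\}$ sweeps an angle bounded in terms of $r_*>0$.*

(b) *Suppose a non-plunging orbit enters $B$ and reaches radius $r_*$. From then until the end of the visit, the modulus of the angle swept since entry is at least a quantity that tends to infinity as $r_*\to0$, uniformly in the orbit.*

(c) *The sets $\mathcal R$ and $\mathcal C$ are open. Each $\Gamma^s_\sigma$ is an embedded analytic circle winding once around $\Sigma^{in}$. The annulus between the two circles is $\mathcal C$, and the two outer annuli form $\mathcal R$.*

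(d) *If $x_n\in\mathcal R$ tends to a point of $\Gamma^s_\sigma$, then the angle swept in $B$ tends to $\sigma\infty$, and the exit points approach $\Gamma^u_\sigma$.*

*Proof.* (a) In $B$ the quantities $y$, $L$ and $r\gamma$ are bounded. By (3), $dy/dt$ is bounded below by a positive constant. For $r\ge r_*$ we also have $\dot y\ge k_1r_*/2$.

(b) By (3), a non-plunging orbit satisfies $y^2\le k_2r$. So there is $r_1\le r_0$ such that $|L|\ge\mu/2$ throughout the time interval on which $r\le r_1$. Since $d\log r/d\tau=y$ is bounded, the descent from $r_1$ to $r_*$ takes a $\tau$-time at least a constant times $\log(r_1/r_*)$. By (a), the parts with $r\ge r_1$ contribute a bounded angle.

(c) The set $\mathcal R$ is open by transversality. An entering orbit is plunging exactly when $y<0$ and $y^2>k_2r$ at some moment of its visit. So $\mathcal C$ is open. It is non-empty: follow backwards an orbit with $L=0$, $y<0$ and $r$ very small.

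We use McGehee's theorem [Mc, Theorem 1]:

> Let an analytic planar map have the form $\mathrm{id}+(P_1,P_2)+O_3$, where $P_1,P_2$ are homogeneous quadratic polynomials in $(\chi,v)$. Suppose $P_1(\chi,0)<0$, $P_2(\chi,0)=0$ and $\partial_vP_2(\chi,0)>0$ for $\chi>0$. Then, in a small sector about the positive $\chi$-axis, the points whose iterates stay in the sector and tend to $0$ form a graph over $\chi$, analytic for $\chi>0$.

Put $\chi=\sqrt r$, $\lambda=\sqrt{2\mu a}$ and $v=y+\lambda\chi$. Near $\chi=v=0$, on the branch $L>0$, (2) is the analytic periodic system

$$\frac{d\chi}{d\theta}=\frac{\chi(v-\lambda\chi)}{2\mu}+O_3,\qquad \frac{dv}{d\theta}=\frac{\lambda\chi v}{2\mu}+O_3 .$$

Its period map satisfies the hypotheses. By (3), critical orbits satisfy $y^2/r\to2\mu a$, that is, $v/\chi\to0$. Hence the critical orbits with $L\to\mu$ are exactly the orbits through McGehee's arc.

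The period map moves this arc monotonically towards the origin. So these orbits form an analytic cylinder, whose circle of orbits winds once in $\theta$. Each of them, followed backwards, reaches $\Sigma^{in}$. Thus $\Gamma^s_+$ is a circle as claimed, and the same argument applies to $\Gamma^s_-$.

The two circles divide $\Sigma^{in}$ into three annuli, each contained in $\mathcal R$ or in $\mathcal C$. Points with $y^2<k_1r_0$ are reflected, so the outer annuli lie in $\mathcal R$. The middle one is therefore $\mathcal C$.

(d) By continuous dependence, $r_{\min}\to0$, and for large $n$ the sign of $L$ on $r\le r_1$ is $\sigma$. The proof of (b) gives the claim about the angle.

At exit, $y^2\ge k_1(r_0-r_{\min})$, so the exit points stay in a compact subset of $\Sigma^{out}$. Take a limit point and reverse its momentum. The resulting orbit is not plunging, because $\mathcal C$ is open. It is not reflected, because $r_{\min}\to0$. So it is critical, and the sign of $L$ shows that the limit point lies in $\Gamma^u_\sigma$. ∎

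## 3. A criterion for chaos

Let $\phi^t$ be the flow, and put

$$\mathcal H_\sigma=\{(x,T):\ x\in\Gamma^u_\sigma,\ T>0,\ \phi^Tx\in\Sigma^{in}\}.$$

By transversality, $\mathcal H_\sigma$ is an analytic one-dimensional manifold, and its projection to $\Gamma^u_\sigma$ is a local diffeomorphism. We call $\phi^Tx$ the *endpoint* of $(x,T)$.

Write $\sigma\to\sigma'$ if some point of $\mathcal H_\sigma$ has endpoint in $\Gamma^s_{\sigma'}$, while the nearby points have endpoints in $\mathcal R$ on one side and in $\mathcal C$ on the other.

Suppose a component of $\mathcal H_\sigma$ has endpoints in both $\mathcal R$ and $\mathcal C$. By analyticity, its points with critical endpoint are isolated. Hence:

$$\text{if a component of }\mathcal H_\sigma\text{ has endpoints in both }\mathcal R\text{ and }\mathcal C,\text{ then }\sigma\to\sigma'\text{ for some }\sigma'.\tag{4}$$

**Proposition 5.** *Suppose that $+\to+$, or that each sign $\sigma$ has an arrow $\sigma\to\sigma'$. Then the level is chaotic.*

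*Proof.* In either case there is a cycle of arrows of length one or two. We use only the signs in this cycle.

*Rectangles.* Choose analytic tubular coordinates $(\xi,\eta)$ near $\Gamma^u_\sigma=\{\eta=0\}$. Take $\xi\in\mathbb R/2\pi\mathbb Z$ homotopic to $\theta$, with the crossing point at $\xi=0$. Let $G$ be the local transit map to $\Sigma^{in}$ along the crossing orbit.

Take $d_1$ small and then $d_2$ small. The rectangles $Q_\sigma=\{|\xi|\le d_1,\ |\eta|\le d_2\}$ are then disjoint, and:

- $G$ is injective on $Q_\sigma$, and its image misses $\Gamma^s_{-\sigma'}$;
- $G$ maps one vertical side of $Q_\sigma$ into $\mathcal R$ and the other into $\mathcal C$.

On $Q_\sigma\cap G^{-1}\mathcal R$, let $\Pi$ be $G$ followed by the passage through $B$. Let $\Theta(x)$ be the angle swept from $x$ to $\Pi x$. By Lemma 4(a), the physical return time lies between two positive constants $T_-$ and $T_+$.

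*Stretching.* By Lemma 4(d) and compactness, there is $\Theta_0$ such that $|\Theta(x)|\ge\Theta_0$ implies that $\Pi x$ lies in the strip $|\eta|\le d_2$ about $\Gamma^u_{\sigma'}$. Enlarge $\Theta_0$ so that $|\Theta|<\Theta_0$ on the side mapped into $\mathcal R$.

On $\{|\Theta|\ge\Theta_0\}$, the function $\xi\circ\Pi$ has a continuous real lift $\hat\xi$ with $\hat\xi-\Theta$ bounded. The sets

$$K_n^\sigma=\{x\in Q_\sigma\cap G^{-1}\mathcal R:\ |\Theta(x)|\ge\Theta_0,\ |\hat\xi(x)-2\pi\sigma'n|\le d_1\}$$

are pairwise disjoint. They are compact by Lemma 4(d), and $\Pi K_n^\sigma\subset Q_{\sigma'}$.

Consider a path in $Q_\sigma$ joining the vertical sides. Follow it from the side mapped into $\mathcal R$ until it first leaves $G^{-1}\mathcal R$. Along this part, $\sigma'\Theta\to+\infty$. So there is $n_0$, independent of the path, with the following property:

> For each $n\ge n_0$, the path has a subpath in $K_n^\sigma$ whose image under $\Pi$ joins the vertical sides of $Q_{\sigma'}$.

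Put $K_n=\bigcup_\sigma K_n^\sigma$. Nested subpaths realise every finite itinerary through the sets $K_n$, $n\ge n_0$. By compactness, every bi-infinite itinerary is realised.

*(C1).* The points whose full $\Pi$-orbit stays in $M$ chosen sets $K_n$ form a compact set. On it, $\Pi$ is a homeomorphism having the full $M$-shift as a factor. By Abramov's formula and the variational principle, the suspension with the physical return time has entropy at least $(\log M)/T_+$. The suspension maps onto a compact invariant set of the flow with bounded multiplicity, and such a map preserves entropy. Finally, $M$ is arbitrary.

*(C2).* We use the fixed point theorem of Papini and Zanolin [PZ]:

> Let $\psi$ be continuous on a compact subset $K$ of a rectangle. Suppose every path joining the vertical sides has a subpath in $K$ whose image lies in the rectangle and joins those sides. Then $\psi$ has a fixed point in $K$.

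Applied to $\Pi$ or $\Pi^2$, it gives a periodic orbit of period at most $2T_+$ through each $K_n$. Each such orbit meets the rectangles in finitely many points, so infinitely many of them are distinct.

*(C3).* Take an itinerary with $n_k\to\infty$ as $|k|\to\infty$. The minimal radii tend to zero by Lemma 4(a). Each return takes time at least $T_-$, so the solution is defined for all time.

*(C4).* By Lemma 4(d), the exit points of a path in $\mathcal R$ ending on $\Gamma^s_\sigma$ form a spiral. This spiral is disjoint from $\Gamma^u_\sigma$ and accumulates at every point of it. Hence a continuous first integral $f$ is constant on each $\Gamma^u_\sigma$.

Now take for the path the $G$-image of the reflected half of the crossing arc. Then $f$ is constant on a spiral accumulating on $\Gamma^u_{\sigma'}$. Each segment $\xi=\text{const}$ meets this spiral in a sequence tending to $\eta=0$. If $f$ is analytic, it is therefore constant near $\Gamma^u_{\sigma'}$ in $\Sigma^{out}$, and so on the whole component. ∎

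## 4. Low energies: proof of Theorem 2

**Proposition 6.** *Let $W$ be analytic and not rotationally symmetric. There is $\nu_0=\nu_0(\kappa,W)>0$ such that, if*

$$0<a<1\quad\text{and}\quad \nu:=\frac{\mu}{1-a^2}\le\nu_0,$$

*then $+\to+$ for all small admissible $r_0$.*

This implies Theorem 2. Indeed $a=\varepsilon(E+W(0))>0$ and $1-a\ge\varepsilon(e_1-W(0))$, so $\nu\le\kappa/(e_1-W(0))\le\nu_0$ for large $e_1$.

Melnikov's method was applied to orbits homoclinic to a collision manifold in [DS]. The difficulty here is uniformity in $a$, since the Melnikov function becomes exponentially small as $a\to0$. We borrow from the theory of exponentially small splitting (see [GMS]) the idea of approaching a complex singularity of the unperturbed orbit. We do not need to measure the splitting. If the real manifolds coincide, so do their complex continuations, and near the singularity a first-order calculation excludes this.

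In this section, implied constants depend only on $\kappa$ and $W$.

### Step 1. Scaling

Put

$$b=\sqrt{1-a^2},\qquad \omega=\frac ba,\qquad \delta=\frac1{1+\omega},\qquad \bar r=2a\nu,$$

and introduce

$$U=\frac{\bar r}r,\qquad P=-\frac{y}{br},\qquad \Lambda=\frac{\omega L}\mu,\qquad s=\frac{\mu\tau}\omega .$$

With $w$ evaluated at $r=\bar r/U$, define

$$g(U,\theta)=\frac{w}{aU}+\frac{2aw+w^2}{b^2U^2},\qquad J=\frac{P^2+1-U}{U^2}.$$

A prime denotes $d/ds$. System (2) becomes

$$U'=2P,\quad P'=1+2UJ+U^2g_U,\quad \theta'=\Lambda,\quad \Lambda'=2g_\theta,\tag{5}$$

with the energy relation

$$J=g+\tfrac14(\omega^2-\Lambda^2).\tag{6}$$

When $g=0$, the critical orbits are $U=1+s^2$, $P=s$, $\Lambda=\omega$.

Suppose $U,\theta$ are complex, with $|U|\gtrsim\delta$ and $|\operatorname{Im}\theta|\le2$. Then $|r|\lesssim\bar r/\delta\le4\nu$. For small $\nu$, the function $w$ is holomorphic there, and $|w|+|rw_r|+|w_\theta|\lesssim\varepsilon|r|$. Since $\varepsilon=\nu b^2/\kappa$ and $\bar r/a=2\nu$, we get

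$$|g|+|Ug_U|+|g_\theta|\lesssim\nu^2|U|^{-2}.\tag{7}$$

### Step 2. A change of variables

Put $k=U-P^2$ and $\zeta=P/\sqrt k$. For $k$ near $1$, the pair $(\zeta,J)$ can replace $(U,P)$. The inverse change is

$$X=(1+\zeta^2)^2J,\quad k=k(X):=\frac2{1+\sqrt{1+4X}},\quad U=k(1+\zeta^2),\quad P=\sqrt k\,\zeta.\tag{8}$$

Using $k'=2P(1-P')$ and $U^2J=1-k$, the first two equations of (5) become

$$J'=2Pg_U,\qquad \zeta'=k^{-1/2}\Big(1+\frac{2(1-k)+U^3g_U}k\Big).\tag{9}$$

### Step 3. The complex invariant manifolds

Let $\Omega$ be the connected domain of pairs $(\zeta_0,\theta_0)$ with

$$|\operatorname{Re}\zeta_0|<\delta/10,\qquad -1/10<\operatorname{Im}\zeta_0<1-\delta/2,\qquad |\operatorname{Im}\theta_0|<1 .$$

For real $s$, put

$$U_0(s)=1+(\zeta_0+s)^2,\qquad d=1-\operatorname{Im}\zeta_0,\qquad \varrho(s)=(d+|s|)(1+|s|).$$

The two factors $\zeta_0+s\mp i$ of $U_0$ have moduli comparable to $d+|s|$ and $1+|s|$. So $|U_0|\asymp\varrho\gtrsim\delta$.

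We construct a solution on $s\ge0$ with $\zeta(0)=\zeta_0$ and $\theta(0)=\theta_0$. Fix a small absolute constant $\eta$. Given bounded continuous complex functions $(\alpha,\beta,X)$ on $[0,\infty)$ of supremum norm less than $\eta$, set

$$\zeta=\zeta_0+s+\int_0^s\alpha,\qquad \theta=\theta_0+\omega s+\beta,$$

and define $k,U,P$ by (8). Comparing the factors $\zeta\mp i$ with those of $U_0$ gives $U=U_0(1+O(\eta))$. Also $|P|\lesssim1+s$. In particular, (7) applies.

Define

$$\hat J(s)=-\int_s^\infty2Pg_U,\qquad \hat X=(1+\zeta^2)^2\hat J .$$

By (7),

$$|\hat J(s)|\lesssim\frac{\nu^2}{(1+s)^2}\int_s^\infty\frac{ds_1}{(d+s_1)^3}\lesssim\frac{\nu^2}{\varrho(s)^2},\qquad\text{so}\qquad |\hat X|\lesssim\nu^2 .$$

Let $1+\hat\alpha$ be the right side of the $\zeta$-equation in (9), with $k(\hat X)$ in place of $k$ and with $U^3g_U$ unchanged. Then $|\hat\alpha|\lesssim\nu^2$.

Finally put $\hat\beta(s)=\int_0^s(\hat\Lambda-\omega)$, where

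$$\hat\Lambda=\begin{cases}\omega-\int_s^\infty2g_\theta,&\omega\le1,\\[1mm] \sqrt{\omega^2+4g-4\hat J},&\omega>1.\end{cases}$$

- If $\omega\le1$, then $d\ge1/4$, and $|\hat\Lambda-\omega|\lesssim\nu^2(1+s)^{-3}$.
- If $\omega>1$, then $\omega\delta\ge1/2$ and $|g-\hat J|\lesssim\nu^2\omega^2$. The root near $\omega$ is well defined, and $|\hat\Lambda-\omega|\lesssim\nu^2\omega^{-1}\varrho^{-2}$. The integral of this bound is $\lesssim\nu^2/(\omega\delta)$.

In both cases $|\hat\beta|\lesssim\nu^2$.

The map $(\alpha,\beta,X)\mapsto(\hat\alpha,\hat\beta,\hat X)$ is holomorphic, also in $(\zeta_0,\theta_0)$. It sends the ball of radius $\eta$ into a ball of radius $O(\nu^2)$. By Cauchy's estimate, for small $\nu$ it is a contraction of the closed ball of radius $\eta/2$. Its fixed point is holomorphic on $\Omega$, $2\pi$-periodic in $\theta_0$, and real for real data.

With $J=\hat J$ and $\Lambda=\hat\Lambda$, the fixed point solves (9) and $\theta'=\Lambda$. If $\omega\le1$, then $\Lambda'=2g_\theta$, so the difference of the two sides of (6) is constant. It tends to zero, so (6) holds. If $\omega>1$, then (6) holds by definition, and differentiating it gives $\Lambda'=2g_\theta$.

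We have thus solved (5)–(6), with

$$U=U_0\,(1+O(\nu^2)),\qquad \theta=\theta_0+\omega s+O(\nu^2),\qquad \Lambda(s)\to\omega .\tag{10}$$

The same construction works on $s\le0$. Denote the two values of $\Lambda(0)$ by $\Lambda^{s}(\zeta_0,\theta_0)$ for $s\ge0$, and $\Lambda^{u}(\zeta_0,\theta_0)$ for $s\le0$.

For real data, the initial points form two analytic surfaces $S^s$ and $S^u$ in the energy level. Their orbits are critical, with $L\to\mu$, in forward and backward time respectively. A small time shift of a fixed point is again a fixed point. By uniqueness, both surfaces are therefore tangent to the flow.

### Step 4. Crossing or coincidence

Consider the real section $\zeta=0$, near $U=1$. It is transverse to the flow, and by (6) and (7) it has coordinates $(\theta,\Lambda)$. The two surfaces meet it in the graphs of $\Lambda^s(0,\cdot)$ and $\Lambda^u(0,\cdot)$.

The integral of $p\cdot dq=y\,d\log r+L\,d\theta$ over a closed curve in the level does not change when the curve is moved along orbits. Move the graphs to $s\to\pm\infty$. Then $y\to0$ and $L\to\mu$ uniformly. The $\theta_0$-derivatives of $\log r$ and $\theta$ stay bounded, by (10) and Cauchy's estimate. So both integrals equal $2\pi\mu$. As $y=0$ on the section, the two graphs have the same mean.

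If they are different, their analytic difference changes sign at an isolated zero. Transport this intersection backwards to $\Sigma^{out}$ and forwards to $\Sigma^{in}$, for an admissible $r_0<\bar r/2$. By Lemma 4(c), we obtain $+\to+$.

If the graphs coincide, then $S^s$ and $S^u$ coincide near them. The identity theorem then gives $\Lambda^s=\Lambda^u$ on all of $\Omega$. It remains to exclude this.

### Step 5. Coincidence is impossible

Take $\zeta_0=i(1-\delta)$ and $\theta_0$ real. Since $\Lambda'=2g_\theta$ and $\Lambda\to\omega$ at both ends, the equality $\Lambda^s=\Lambda^u$ gives

$$\int_{\mathbb R}g_\theta\,ds=0,\tag{11}$$

where the integral is taken along the two half-orbits.

Since $W$ is not rotationally symmetric,

$$w_\theta=\varepsilon r^n\big(Y(\theta)+O(|r|)\big)$$

for some $n\ge1$ and some non-zero real trigonometric polynomial $Y$ of mean zero. Fix $l\ge1$ such that the Fourier coefficient $Y_l$ is non-zero. We have

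$$g_\theta=\frac{w_\theta}{aU}\Big(1+\frac2{\omega^2U}+\frac{rw}\mu\Big),\qquad \frac{rw}{\mu}=O(\nu^2).$$

Insert (10) into (11) and divide by $\varepsilon\bar r^n/a$. Here $d=\delta$, so $\int_{\mathbb R}\varrho^{-j}\lesssim\delta^{1-j}$ for $j\ge2$. Taking the $l$-th Fourier coefficient in $\theta_0$, we obtain

$$\big|I_{n+1}+2\omega^{-2}I_{n+2}\big|\lesssim\nu\big(\delta^{-n}+\omega^{-2}\delta^{-n-1}\big),\qquad I_j:=\int_{\mathbb R}\frac{e^{il\omega s}}{U_0(s)^j}\,ds.\tag{12}$$

Now $U_0=(\delta+is)(2-\delta-is)$. Apply to each factor the identity

$$z^{-j}=\frac1{(j-1)!}\int_0^\infty x^{j-1}e^{-zx}dx\qquad(\operatorname{Re}z>0).$$

Plancherel's theorem gives

$$I_j=\frac{2\pi e^{-l\omega\delta}}{((j-1)!)^2}\int_0^\infty x^{j-1}(x+l\omega)^{j-1}e^{-2x}\,dx .$$

So $I_j$ is positive. Using $\omega\delta\le1$ and restricting the integral to $x\ge1$, we get

$$I_j\gtrsim(1+\omega)^{j-1}=\delta^{1-j}\qquad(j=n+1,\ n+2).$$

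This contradicts (12) when $\nu$ is small, uniformly in $\omega\in(0,\infty)$. Proposition 6 and Theorem 2 follow. ∎

## 5. High energies: proof of Theorem 3

We use negative curvature of the Jacobi metric, as in [KK, BC]. Put $z_1=0$ and $\bar\varepsilon=1/m\bar c^2$. Orbits are geodesics of

$$(\gamma^2-1)|dq|^2=\varepsilon^2(V+b_1)(V+b_2)|dq|^2,\qquad b_1=E-mc^2,\quad b_2=b_1+2/\varepsilon .$$

**Geometry.** Choose a large closed disc $D$ about $0$, with all centres in its interior, such that $-rV_r\le\frac54V$ and $V\le1/(4\bar\varepsilon)$ on $\partial D$. With $r_j=|q-z_j|$, direct calculation gives

$$\Delta V=\sum_j\frac{\kappa_j}{r_j^3},\qquad V\Delta V-|\nabla V|^2=\sum_{i<j}\frac{\kappa_i\kappa_j|z_i-z_j|^2}{r_i^3r_j^3}.$$

As $N\ge2$, we can choose $0<e_0\le\frac16\min_DV$ such that the second expression is at least $2e_0\Delta V$ on $D$.

Let $b_1\ge-e_0$ and $\varepsilon\le\bar\varepsilon$. Then $a>0$, and on $D$ we have $V+b_1\ge\frac56V$ and $\Delta\log(V+b_i)>0$ for $i=1,2$. So the curvature is negative. On $\partial D$,

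$$r\,\partial_r\log F=2+\frac{rV_r}{V+b_1}+\frac{rV_r}{V+b_2}\ge2-\frac32-\frac5{32}>0 ,$$

so $\partial D$ is strictly convex by (2). Near each centre the metric is asymptotic to a cylinder, hence complete.

The universal cover $\mathcal X$ of $D\setminus\{z_1,\dots,z_N\}$ is therefore a complete CAT(0) space. We use three standard facts about such spaces [BH, Chapters II.2, II.4, II.8].

- The distance between two geodesics is a convex function.
- Closed, connected, locally convex subsets are convex.
- From each point there is a unique ray at bounded distance from a given ray, and it depends continuously on the point.

Rays from interior points do not touch the strictly convex boundary, so they are orbits.

**A connected family in $\mathcal H_\sigma$.** Fix a small admissible $r_0$. The components of the preimage of $B$ in $\mathcal X$, which we call lifts of $B$, are convex.

Take a simple arc with endpoints on $\partial D$ that separates $B$ from the other centres. Let $A$ be one of its lifts. It is compact and separates $\mathcal X$. Both sides of the original arc contain a puncture, so there are lifts $B_0$ and $B_1$ of $B$ on opposite sides of $A$.

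Fix $\sigma$. An orbit through $\Gamma^u_\sigma$, traced backwards, gives a ray in $B_0$. For $x\in\operatorname{int}B_1$, consider the ray from $x$ at bounded distance from it. Eventually $\log r$ and the lifted angle differ by bounded amounts on the two rays.

In terms of arclength $\ell$, a critical orbit has $\log r=o(\ell)$ and $\theta\sim\pm\ell/\mu$. On a plunging orbit, $\log r$ decreases linearly. So the new ray is also critical, with the same sign.

Reverse it. We get an orbit that leaves $B_0$ through $\Gamma^u_\sigma$, crosses $A$, enters $B_1$ and reaches $x$. By convexity, the exit and the entry are unique and transverse. This defines a continuous map $\operatorname{int}B_1\to\mathcal H_\sigma$.

**The entry points are bounded in $\partial B_1$.** Fix $x_0\in\partial B_1$. Let $x'\in A$ be a point of one of these orbits, and let $x''$ be its entry point. The segment $[x_0,x'']$ lies in $B_1$.

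If $x''$ is very far along $\partial B_1$, this segment sweeps a large angle. By Lemma 4(a), it then goes very deep into $B_1$. The segment $[x',x'']$ lies within a uniformly bounded Hausdorff distance of it. So it meets $\operatorname{int}B_1$ before $x''$, which is a contradiction.

**Both types of endpoint occur.** First take $x$ with a fixed lifted angle and very small $r$. The angle swept from entry to $x$ is bounded, so the orbit is plunging by Lemma 4(b).

Next take $x$ with $r=r_0/2$ and a very large lifted angle. By Lemma 4(a), the orbit goes below $r_0/2$ before reaching $x$, so it is reflected.

By (4), each $\sigma$ has an arrow. Proposition 5 proves Theorem 3. ∎

## 6. Intermediate energies

**Proposition 7.** *Fix the potential (1) and $0<e_0<e_1$. For all sufficiently small $\varepsilon$, every level $E=mc^2-e$ with $e\in[e_0,e_1]$ is chaotic.*

*Proof.* We use a shooting argument in the spirit of Ważewski. Put the origin at a vertex of the convex hull of the centres. Choose Cartesian coordinates $(q_1,q_2)$ so that all other centres have $q_1>0$.

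Use the time $u$ given by $du=\sqrt\varepsilon\,dt/\gamma$, and denote $d/du$ by a prime. Then $q''=\gamma\nabla V$. The motion lies in the bounded set $\{V\ge e_0\}$, and $\gamma\ge1$. So there is $k>0$, independent of $\varepsilon$ and $e$, such that

$$q_1''\ge k\quad\text{whenever }q_1\le0.\tag{13}$$

In particular, the duration of any stay in the half-plane $q_1\le0$ is bounded.

**Orbits that reach the centre are almost radial.** Put $\tilde y=y/\sqrt\varepsilon$, $\tilde L=L/\sqrt\varepsilon=q\wedge q'$, and

$$\tilde F=F/\varepsilon=2r\big(\kappa+r(W-e)\big)+\varepsilon\big(\kappa+r(W-e)\big)^2 .$$

For a small fixed $\rho$ and all small $\varepsilon$, we have $\tilde F_r\ge\kappa$ and $|\tilde F_\theta|\le Cr^2$ on $r\le\rho$. In particular $a>0$, and every $r_0\le\rho$ is admissible.

Consider an orbit arc in $r\le\rho$ that starts or ends at the centre. On it, $\tilde y^2\ge\kappa r$ by (3). Moreover $d\tilde L/dr=\tilde F_\theta/(2r\tilde y)$, and $|\tilde L|\le\sqrt\varepsilon\,\kappa$ in the limit $r\to0$. Hence

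$$|\tilde L|\le C_1(\sqrt\varepsilon+r^{3/2}),\qquad \Big|\frac{d\theta}{dr}\Big|\le C_1(\sqrt\varepsilon\,r^{-3/2}+1),\tag{14}$$

with $C_1$ independent of $\varepsilon$ and $e$.

Decrease $\rho$ so that $C_1\rho<1/2$. Let $T_0>0$ be a uniform lower bound for the time needed to go from $r=\rho/2$ to $r=\rho$. By (14), we may choose $r_0<\rho/2$, and then an upper bound for $\varepsilon$, so that on all such arcs:

- $|\tilde L|/r_0<kT_0/2$ at $r=r_0$;
- the angle changes by less than $1$ between $r=r_0$ and $r=\rho$.

We record a consequence. Suppose an orbit arc lies in $q_1\le0$ for a time $T$, and one of its ends is on the line $q_1=0$. By (13) and Taylor's formula, $|q_1'|\ge kT/2$ at that end. On the other hand, $|q_1'|=|\tilde L|/r$ on this line. Therefore:

$$\text{if that end lies in }\Gamma^u_\pm\text{ or in }\Sigma^{in}\setminus\mathcal R,\text{ then }T<T_0.\tag{15}$$

An orbit starting on $\Gamma^u_\sigma$ moves outwards until $r=\rho$. So it needs time at least $T_0$ to reach $r=\rho$ or to return to $\Sigma^{in}$.

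**A plunging endpoint.** Fix $\sigma$. Since $\Gamma^u_\sigma$ winds once around the origin, it contains an arc $x(\lambda)$, $0\le\lambda\le1$, from $\theta=\pi/2$ to $\theta=3\pi/2$, with $q_1<0$ for $0<\lambda<1$.

By (15) and the angle bound, the orbit of $x(0)$ leaves the half-plane through the positive $q_2$-axis. Likewise, the orbit of $x(1)$ leaves through the negative $q_2$-axis.

By (13), an orbit that is tangent to the line $q_1=0$ leaves the half-plane immediately. So leaving through either half-axis is an open condition on $\lambda$. By connectedness, some orbit does not leave at all.

This orbit must fall into the origin while inside the half-plane. Its angle is bounded, so it is plunging by Lemma 4(b). Its last entry into $B$ gives a point of $\mathcal H_\sigma$ with endpoint in $\mathcal C$. Let $\mathcal H^0$ be the component containing this point.

**A reflected endpoint.** Suppose $\mathcal H^0$ has no endpoint in $\mathcal R$. Let $\mathcal A\subset\mathcal H^0$ consist of the orbit segments that start at some $x(\lambda)$ and stay in $q_1\le0$. It is non-empty.

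The set $\mathcal A$ is compact, for the following reasons. The durations are bounded above and below. The endpoints lie in the compact set $\Sigma^{in}\setminus\mathcal R$. Any intermediate visit to $B$ sweeps an angle at most $\pi$, so by Lemma 4(b) it stays a fixed distance from the origin.

The set $\mathcal A$ is also open in $\mathcal H_\sigma$. Indeed, its segments have duration at least $T_0$, so by (15) neither end is on the line $q_1=0$. By convexity, $q_1<0$ along the whole segment, and in particular $0<\lambda<1$.

The projection of $\mathcal A$ to the parameter $\lambda$ is thus a non-empty, open and compact subset of $(0,1)$. This is impossible.

So $\mathcal H^0$ has endpoints in both $\mathcal R$ and $\mathcal C$. Since $\sigma$ was arbitrary, (4) and Proposition 5 finish the proof. ∎

## 7. Proof of Theorem 1

**Above the threshold.** Place the origin at a centre attaining the maximum in the definition of $E_*$. Then $W(0)=-E_*$.

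The function $W$ is not rotationally symmetric near $0$. Otherwise, by analyticity, it would be so on the whole disc reaching to the nearest other centre. But it blows up at only finitely many points of the boundary of that disc.

Theorem 2 therefore covers $E_*<E\le mc^2-e_1$. Theorem 3, with any fixed $\bar c$, covers $E\ge mc^2-e_0$. The constants $e_0$ and $e_1$ do not depend on $c\ge\bar c$, and we may assume $e_0<e_1$. Proposition 7 covers the remaining interval for all large $c$. This proves part 1.

**At and below the threshold.** Let $E\le E_*$. Then $h<0$, so the motion lies in $\{V\ge1/\varepsilon\}$. For small $\varepsilon$, this set is contained in small disjoint discs about the centres.

In each disc we have $a\le0$ and $|w|+|rw_r|\le C\varepsilon r$. Hence $1\le\gamma\le2\varepsilon\kappa/r$. By (3), for small $\varepsilon$ and uniformly in $E\le E_*$,

$$\frac{dy}{dt}\le\Big(C\varepsilon-\frac1{2\varepsilon\kappa}\Big)r\le-r,\qquad\text{and so}\qquad \dot y\le-r^3 .$$

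On a fixed level, $y$ is bounded, so solutions of (2) exist for all $\tau$.

If $y\ge0$ for all large $\tau$, then $r$ is bounded below and $y\to-\infty$, a contradiction. So $y$ is eventually negative. By time reversal, it is positive in the distant past. Thus $y$ has exactly one zero, and $r\to0$ exponentially as $\tau\to\pm\infty$. Since $dt=(r\gamma)\,r\,d\tau$ and $r\gamma$ is bounded, the total physical time is finite.

The zero of $y$ is transverse. So the position of the apocentre depends analytically on the initial condition. It is constant along orbits. It is not constant on any component, because every point of the Hill region is the apocentre of an orbit. This proves part 2. ∎
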